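\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,parskip}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ball}{\mathcal{B}_2}
\newcommand{\sphere}{\mathbb{S}_2^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\ve}{\bm{e}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vr}{\bm{r}}
\newcommand{\vs}{\bm{s}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}
\newcommand{\xs}{\bm{x}^{\star}}

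\title{A Short Proof for Dueling Optimization\\ with a Monotone Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textit{dueling optimization with a monotone adversary}, a learner repeatedly makes two guesses, pays for the worse one, and is shown an arbitrary point that is no worse than either. Blum, Gupta, Li, Manoj, Saha, and Yang stated guarantees of $O(d)$ total cost and $O(d\log^2(1/\varepsilon))$ iterations in three settings: linear functions on the sphere, smooth Polyak--\L{}ojasiewicz functions, and Euclidean distance on the ball. We give one short, self-contained proof of all three. Each setting satisfies the same quadratic inequality, and this inequality controls both the progress of random search and the cost of its bad guesses. The proof also lowers the iteration bound to $O(L(d+\log L))$, where $L=\log(1/\varepsilon)$. On the sphere and the ball, this is optimal whenever $\log L=O(d)$.
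\end{abstract}

\section{Introduction}

Many learning systems observe which item a user prefers without observing how much the user likes it. Dueling optimization \cite{JNR12,SKM21} models this by revealing the better of two proposed points. A real user, however, may ignore both proposals and pick something better still. Such a response looks helpful, but it can conceal which proposal won, and so it defeats algorithms that rely on that bit.

Blum, Gupta, Li, Manoj, Saha, and Yang \cite{BGL+24} modeled this user as a monotone adversary. Their main result is that a form of random search has bounded total cost against such an adversary, even over infinitely many rounds. Their proof goes through a general theory of ``progress distributions'' and takes seven lemmas and a meta-theorem. We give a proof that needs one standard fact about random signs, one half-page argument, and a few lines for each setting.

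\subsection{Problem statement}

All norms are Euclidean. We write $\ball^d$ and $\sphere$ for the unit ball and unit sphere of $\R^d$.

\begin{problem}[Dueling optimization with a monotone adversary \cite{BGL+24}]
\label{prob:main}
An unknown function $f\colon\cX\to\R$ on a known set $\cX\subseteq\R^d$ has a minimizer $\xs$. In round $t=1,2,\dots$:
\begin{enumerate}
\item the learner guesses $\vx_t,\vy_t\in\cX$ and is charged the unobserved cost $\max\{f(\vx_t),f(\vy_t)\}-f(\xs)$;
\item the adversary reveals some $\vr_t\in\cX$ with $f(\vr_t)\le\min\{f(\vx_t),f(\vy_t)\}$.
\end{enumerate}
The learner wants to reach an \textit{$\eps$-optimal} point, meaning one with $f(\vx)-f(\xs)\le\eps$, in few rounds. It also wants the \textit{total cost}, summed over all $t\ge1$, to be small.
\end{problem}

The adversary may be adaptive. It knows $f$, the algorithm, and all guesses made so far, but not the learner's future coin flips.

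\subsection{Our results}

The three theorems below imply Theorems 1, 2, and 3 of \cite{BGL+24}, respectively. In each of them the algorithm does not depend on $\eps$, and a round takes $O(d)$ arithmetic operations and at most $d$ random bits. All hidden constants are absolute.

\paragraph{Upper bound for linear functions.}

\begin{theorem}
\label{thm:linear}
For $f(\vx)=-\ip{\vx,\xs}$ on $\cX=\sphere$, where $\xs\in\sphere$, some algorithm for Problem \ref{prob:main} satisfies both of the following with probability at least $1-e^{-d}$.
\begin{itemize}
\item For every $\eps\in(0,1)$, it holds an $\eps$-optimal point after $O(L(d+\log L))$ rounds, where $L=\lceil\log_2(1/\eps)\rceil$.
\item Its total cost is $O(d)$.
\end{itemize}
\end{theorem}

\paragraph{Upper bound for smooth and P\L{} functions.}

\begin{definition}
\label{def:smoothpl}
A differentiable $f\colon\R^d\to\R$ with minimizer $\xs$ is \textit{$\beta$-smooth} and \textit{$\alpha$-Polyak--\L{}ojasiewicz} ($\alpha$-P\L{}) if, respectively, for all $\vx,\vw\in\R^d$,
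\[
|f(\vx+\vw)-f(\vx)-\ip{\nabla f(\vx),\vw}|\le\tfrac{\beta}{2}\norm{\vw}^2
\qquad\text{and}\qquad
\norm{\nabla f(\vx)}^2\ge2\alpha\,(f(\vx)-f(\xs)).
\]
\end{definition}

Taking $\vw=-\nabla f(\vx)/\beta$ shows that $\alpha\le\beta$ unless $f$ is constant, so we assume $0<\alpha\le\beta$.

\begin{theorem}
\label{thm:pl}
Let $f$ be $\beta$-smooth and $\alpha$-P\L{} on $\cX=\R^d$, and put $\kappa=\beta/\alpha$. Given $\alpha$, $\beta$, a point $\vx_1$, and a bound $B\ge f(\vx_1)-f(\xs)$, some algorithm for Problem \ref{prob:main} satisfies both of the following with probability at least $1-e^{-\kappa d}$.
\begin{itemize}
\item For every $\eps\in(0,B)$, it holds an $\eps$-optimal point after $O(L(\kappa d+\log L))$ rounds, where $L=\lceil\log_2(B/\eps)\rceil$.
\item Its total cost is $O(\kappa dB)$.
\end{itemize}
\end{theorem}

The distance function is not smooth and its domain below is constrained, but the same method covers it.

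\begin{theorem}
\label{thm:dist}
The conclusions of Theorem \ref{thm:linear} also hold for $f(\vx)=\norm{\vx-\xs}$ on $\cX=\ball^d$, where $\xs\in\ball^d$.
\end{theorem}

The iteration bounds stated in \cite{BGL+24} are $O(dL^2)$ and $O(\kappa dL^2)$. Ours imply them because $\log L\le L$.

\paragraph{Lower bounds.}
For completeness, we run the counting argument of \cite{BGL+24} at every accuracy. As in that work, we allow $m$ guesses per round and charge for the worst one.

\begin{theorem}
\label{thm:lower}
Let $d,m\ge2$, and take $f$ and $\cX$ as in Theorem \ref{thm:linear} or Theorem \ref{thm:dist}. Suppose the adversary always returns the best of the $m$ guesses, breaking ties by index. There is a distribution of $\xs$ under which the following hold for every randomized algorithm.
\begin{itemize}
\item For $0<\eps\le1/32$, a point output within $\frac{d-1}{2}\log_m\frac{1}{8\eps}$ rounds is $\eps$-optimal with probability at most $1/2$.
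\item The expected total cost is at least $(d-1)/(64\log_2m)$.
\end{itemize}
\end{theorem}

Thus the cost bounds of Theorems \ref{thm:linear} and \ref{thm:dist} have the right order in $d$, and their iteration bounds are tight whenever $\log L=O(d)$.

\subsection{Technical overview}

As in \cite{BGL+24}, the learner keeps the adversary's latest response and duels it against a random perturbation. The current point then never gets worse.

\paragraph{A general recipe.}
We measure error by a \textit{gap function}: any $\Delta\colon\cX\to[0,\infty)$ such that $f(\vx)\le f(\vy)$ implies $\Delta(\vx)\le\Delta(\vy)$. We ask only for a way of moving inside $\cX$ under which $\Delta$ is bounded as a squared distance would be.

\begin{definition}[Step map]
\label{def:step}
Let $\kappa\ge1$ and $B>0$. A map $R\colon\cX\times\R^d\to\cX$ is a \textit{$(\kappa,B)$-step map} for $\Delta$ if, for each $\vx\in\cX$ with $\Delta(\vx)\le B$, there is a vector $\vg=\vg(\vx)\in\R^d$ such that $\norm{\vg}^2\ge\Delta(\vx)/\kappa$ and
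\begin{equation}
\label{eq:step}
\Delta(R(\vx,\vv))\le\Delta(\vx)-2\ip{\vg,\vv}+\norm{\vv}^2\qquad\text{for all }\vv\in\R^d.
\end{equation}
\end{definition}

The learner uses $R$, $\kappa$, and $B$. It never evaluates $\Delta$ or $\vg$.

\paragraph{Specifying step maps.}
For a smooth P\L{} function, Definition \ref{def:step} is Definition \ref{def:smoothpl} after rescaling. In both constrained settings we take $\Delta(\vx)=\norm{\vx-\xs}^2$ and obtain \eqref{eq:step} by expanding a square. This works on the sphere because $f(\vx)-f(\xs)=\frac12\norm{\vx-\xs}^2$ there. Moreover, a tangent step never enters the interior of the ball, so renormalizing it is a convex projection.

\paragraph{Halving the gap.}
Fix a target $b$ and a suitable step length. While the gap exceeds $b$, a random step has a constant chance of lowering it by the fixed amount $b/(4\kappa d)$. Hence $4\kappa d$ such steps take the gap from $2b$ down to $b$. We spend $O(\kappa d+\log i)$ rounds on the $i$th halving, which makes the failure probabilities summable.

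\subsection{Related works}

\paragraph{The original proof.}
The closest work is \cite{BGL+24}, which also appears as a chapter of \cite{Man25}; we know of no other proof of its theorems. Our numbering and comments refer to the arXiv version of November 2023. We keep its outline: random perturbations, phases of growing length, and a union bound over the phases.

The main simplification concerns the sphere. At suboptimality $z$, that paper takes steps of length about $z/\sqrt d$, and a long calculation yields progress of order $z^{3/2}/d$. To accommodate this, its meta-theorem (Theorem 8) handles progress $z^p/d$ for all $1\le p<2$, using interval covers, a series estimate, and a two-regime cost analysis. Viewing $z$ as a squared distance suggests steps of length $\sqrt{z/d}$, and then none of this machinery is needed. We also count progress additively, and we use random signs in place of uniform unit vectors, which removes the need for an estimate on spherical caps.

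We do not use or reprove that meta-theorem, and our route avoids two difficulties with it. First, its cost analysis (Lemma 10) charges only for the current point. A progress distribution may put constant mass on a fixed bad point, so the second guess needs a further hypothesis. Second, with $p=3/2$, phase $i$ has length of order $d\,i\,10^{i/2}$. On the sphere, that schedule certifies about $d\,\eps^{-1/2}\log(1/\eps)$ rounds, which is more than the stated bound. Theorem \ref{thm:linear} shows that the stated bound is nonetheless true.

\paragraph{Random search.}
Keeping the better of a point and a random perturbation is a classical method \cite{Mat65}. For analyses without an adversary, see \cite{BGR20}, \cite{GKK+20} (which also halves its radius on a fixed schedule), and \cite{He26} (which gives a linear rate in expectation for P\L{} functions, adapting the step size to comparison outcomes). Counting well-aligned random directions with a Chernoff bound appears in \cite{GRVZ15} as well as \cite{BGL+24}.

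\paragraph{Optimization on manifolds.}
Inequality \eqref{eq:step} is a version of the quadratic bound along a retraction used in \cite{BAC19}, and our step map for the sphere is the usual retraction. Dueling optimization on manifolds with ordinary comparison feedback is studied in \cite{RRM26}.

\subsection{Future work}

We do not know whether the additive $L\log L$ term can be removed while keeping the total cost bounded. Our argument also depends on the gap never increasing, so it does not address the noise models proposed in \cite{BGL+24}.

\section{Proofs of upper bound results}

Section \ref{sec:general} analyzes random search with an arbitrary step map. Sections \ref{sec:linear}--\ref{sec:dist} then supply the three step maps.

We use two standard facts. The first is that the projection $\Pi(\vz)=\vz/\max\{1,\norm{\vz}\}$ onto the convex set $\ball^d$ is nonexpansive, so
\begin{equation}
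\label{eq:proj}
\norm{\Pi(\vz)-\xs}\le\norm{\vz-\xs}\qquad\text{for all }\vz\in\R^d\text{ and }\xs\in\ball^d.
\end{equation}
The second is a case of the Paley--Zygmund inequality.

\begin{lemma}[Random signs]
\label{lem:signs}
If $\vg\in\R^d$ is fixed and $\vs$ is uniform on $\{-1,1\}^d$, then $\Pr\left[2\ip{\vg,\vs}\ge\norm{\vg}\right]\ge3/32$.
\end{lemma}

\begin{proof}
The case $\vg=0$ is trivial, so assume $\norm{\vg}=1$. Then $Z=\ip{\vg,\vs}$ has $\E Z^2=1$ and $\E Z^4=3-2\sum_jg_j^4\le3$. By Cauchy--Schwarz, $1=\E Z^2\le\frac14+\sqrt{3\Pr[|Z|\ge1/2]}$. So $\Pr[|Z|\ge1/2]\ge3/16$, and $Z$ is symmetric.
\end{proof}

\subsection{A general algorithm for Problem \ref{prob:main} with step maps}
\label{sec:general}

\begin{theorem}
\label{thm:general}
Let $R$ be a $(\kappa,B)$-step map for a gap function $\Delta$, and let $\Delta(\vx_1)\le B$. With probability at least $1-e^{-\kappa d}$, Algorithm \ref{alg:main} satisfies both of the following.
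\begin{enumerate}
\item[(a)] For every $L\ge1$, its point after $L$ phases has gap at most $B2^{-L}$. These phases take $O(L(\kappa d+\log L))$ rounds.
\item[(b)] For $q\in\{1/2,1\}$, we have $\sum_{t\ge1}\max\{\Delta(\vx_t),\Delta(\vy_t)\}^q=O(\kappa dB^q)$.
\end{enumerate}
\end{theorem}

\begin{algorithm}[ht]
\caption{Random sign search}
\label{alg:main}
\begin{algorithmic}[1]
\STATE \textbf{Input}: a $(\kappa,B)$-step map $R$ and a point $\vx_1$. Set $t=1$.
\FOR{phase $i=1,2,\dots$}
\STATE Set $b_i=B2^{-i}$, \ $\eta_i=\sqrt{b_i/\kappa}\,/(2d)$, \ and $n_i=\lceil100\kappa d+40\ln(i+1)\rceil$.
\FOR{$n_i$ rounds}
\STATE Draw $\vs_t$ uniformly from $\{-1,1\}^d$, and guess $\vx_t$ and $\vy_t=R(\vx_t,\eta_i\vs_t)$.
\STATE Let $\vx_{t+1}$ be the adversary's response, and increment $t$.
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The response satisfies $\Delta(\vx_{t+1})\le\min\{\Delta(\vx_t),\Delta(\vy_t)\}$. So the gap never increases, and $\vg_t=\vg(\vx_t)$ is always defined. Call round $t$ \textit{lucky} if $2\ip{\vg_t,\vs_t}\ge\norm{\vg_t}$.

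\emph{Every phase has many lucky rounds.} The vector $\vg_t$ is determined before $\vs_t$ is drawn. By Lemma \ref{lem:signs}, each round is therefore lucky with probability at least $3/32$, conditioned on the past. Let $N_i$ count the lucky rounds of phase $i$. Conditioning on one round at a time gives $\E e^{-N_i}\le\left(1-\frac{3}{32}(1-\frac1e)\right)^{n_i}\le e^{-n_i/20}$. By Markov's inequality,
\[
\sum_{i\ge1}\Pr[N_i<4\kappa d]\le\sum_{i\ge1}e^{4\kappa d-n_i/20}\le e^{-\kappa d}\sum_{i\ge1}\frac{1}{(i+1)^2}\le e^{-\kappa d}.
\]
Assume from now on that $N_i\ge4\kappa d$ for all $i$.

\emph{Phase $i$ ends with gap at most $b_i$.} By induction, it starts with gap at most $2b_i$. Its steps have squared length $h_i=\eta_i^2d=b_i/(4\kappa d)$. Suppose the phase ends with gap above $b_i$. Then throughout the phase $\Delta(\vx_t)>b_i$, and so $\eta_i\norm{\vg_t}\ge\eta_i\sqrt{b_i/\kappa}=2h_i$. In each lucky round, \eqref{eq:step} gives
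\[
\Delta(\vx_{t+1})\le\Delta(\vy_t)\le\Delta(\vx_t)-\eta_i\norm{\vg_t}+h_i\le\Delta(\vx_t)-h_i.
\]
The final gap is then at most $2b_i-4\kappa d\,h_i=b_i$, a contradiction. Summing $n_i$ over $i\le L$ completes (a).

\emph{Both guesses are cheap.} In phase $i$, add \eqref{eq:step} for $\vv=\eta_i\vs_t$ and for $\vv=-\eta_i\vs_t$. The linear terms cancel and $\Delta\ge0$, so $\Delta(\vy_t)\le2\Delta(\vx_t)+2h_i\le5b_i$. Also $\Delta(\vx_t)\le2b_i$. The sum in (b) is thus at most $\sum_{i\ge1}n_i(5B2^{-i})^q=O(\kappa dB^q)$.
\end{proof}

Each step map below can be evaluated in $O(d)$ operations, which gives the claimed time per round.

\subsection{Proof of Theorem \ref{thm:linear}}
\label{sec:linear}

Let $\Delta(\vx)=\norm{\vx-\xs}^2=2-2\ip{\vx,\xs}=2(f(\vx)-f(\xs))$. In one preliminary round, of cost at most $2$, guess $\pm\ve_1$. The response $\vx_1$ has $\ip{\vx_1,\xs}\ge0$, that is, $\Delta(\vx_1)\le2$.

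Let $P$ be the orthogonal projection onto $\vx^\perp$, and set $R(\vx,\vv)=\Pi(\vx-P\vv)$. This point is on the sphere because $\norm{\vx-P\vv}\ge1$. With $\vg=P(\vx-\xs)=-P\xs$, inequality \eqref{eq:proj} gives
\[
\Delta(R(\vx,\vv))\le\norm{\vx-\xs-P\vv}^2\le\Delta(\vx)-2\ip{\vg,\vv}+\norm{\vv}^2.
\]
If $\Delta(\vx)\le2$, then $c=\ip{\vx,\xs}$ lies in $[0,1]$, and $\norm{\vg}^2=1-c^2\ge1-c=\Delta(\vx)/2$. So $R$ is a $(2,2)$-step map. Apply Theorem \ref{thm:general} with $q=1$. \qed

\subsection{Proof of Theorem \ref{thm:pl}}
\label{sec:pl}

Let $\Delta=f-f(\xs)$, $R(\vx,\vv)=\vx-\sqrt{2/\beta}\,\vv$, and $\vg=\nabla f(\vx)/\sqrt{2\beta}$. Smoothness gives \eqref{eq:step}, and the P\L{} inequality gives $\norm{\vg}^2\ge\Delta(\vx)/\kappa$. So $R$ is a $(\kappa,B)$-step map. Apply Theorem \ref{thm:general} with $q=1$. \qed

\subsection{Proof of Theorem \ref{thm:dist}}
\label{sec:dist}

Let $\Delta=f^2$, $R(\vx,\vv)=\Pi(\vx-\vv)$, and $\vg=\vx-\xs$. Then $\norm{\vg}^2=\Delta(\vx)$, and \eqref{eq:proj} gives $\Delta(R(\vx,\vv))\le\norm{\vg-\vv}^2$, which is \eqref{eq:step}. So $R$ is a $(1,1)$-step map, and $\vx_1=0$ has gap at most $1$. Apply Theorem \ref{thm:general} with $q=1/2$. After $2L$ phases, the distance to $\xs$ is at most $2^{-L}\le\eps$. \qed

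\section{Proofs of lower bound results}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\xs=(\vw,\sqrt{1-\norm{\vw}^2})$, with $\vw$ uniform in $\ball^{d-1}$. In both settings, an $\eps$-optimal point with $\eps\le1/32$ lies within distance $\sqrt{2\eps}$ of $\xs$. Comparing volumes in the first $d-1$ coordinates shows that any fixed point is $\eps$-optimal with probability at most $(2\eps)^{(d-1)/2}$.

Fix the algorithm's coins. A point produced within $T$ rounds is determined by $T$ winning indices, so it belongs to a set of size at most $m^T$ that does not depend on $\xs$. If $T\le\frac{d-1}{2}\log_m\frac{1}{8\eps}$, the point is $\eps$-optimal with probability at most
\[
m^T(2\eps)^{(d-1)/2}\le2^{-(d-1)}\le\tfrac12.
\]
This proves the first claim. For the second, take $\eps=1/32$ and apply the first claim to the first guess of round $T+1$, for each integer $0\le T\le(d-1)/\log_2m$. There are at least $(d-1)/\log_2m$ such rounds, and each has expected cost at least $1/64$.
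\end{proof}

\end{document}
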